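\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\dn}{\partial_n^{\alpha}}
\newcommand{\ga}{g_{\alpha}}
\newcommand{\gb}{g_{1-\alpha}}
\newcommand{\nx}{\nabla_{\!x}}
\newcommand{\nq}{\nabla_{\!q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{A short existence proof for a dilute polymer model\\ with a time-fractional derivative}
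\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, S\"uli and Wohlmuth showed that the corotational Navier--Stokes--Fokker--Planck system with a Riemann--Liouville time derivative of order $\alpha\in(\frac12,1)$ has global weak solutions for large data. We give a short proof of their theorem. Shifting the singular kernel turns the fractional derivative into a bounded coercive operator, and delaying the transport velocity makes the system linear. One application of the Lax--Milgram lemma then both solves the Fokker--Planck equation and estimates its solution. The density is not discretized, and it is only required to converge weakly. No fractional differential equations, chain rules or compactness lemmas are used. The construction also preserves nonnegativity.
\end{abstract}

\noindent\textbf{Key words.} weak solutions, Navier--Stokes--Fokker--Planck system, corotational FENE model, Riemann--Liouville derivative, Lax--Milgram lemma

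\smallskip
\noindent\textbf{MSC codes.} 35Q30, 35Q84, 35R11, 82D60

\section{Introduction}

The subject of this paper is a kinetic model of a dilute polymer solution in which the polymer molecules subdiffuse. The molecules are represented by finitely extensible nonlinear elastic (FENE) dumbbells with corotational drag. Their density solves a time-fractional Fokker--Planck equation, which is coupled to the incompressible Navier--Stokes equations. Fritz, S\"uli and Wohlmuth \cite{FSW} derived the model and proved that it has global weak solutions when $\alpha\in(\frac12,1)$. We reprove their theorem, with the same hypotheses and the same notion of solution, by a more elementary argument.

For the corotational model with a classical time derivative, weak solutions were constructed in \cite{BSS,LM,BS}, among other works. A time-fractional model is simulated in \cite{BSW}. The later article \cite{FSW2} treats general drag by an entropy method. Its Fokker--Planck equation is of Caputo type and, as its authors point out, is in general not equivalent to the one considered here. To our knowledge, \cite{FSW} contains the only earlier proof of the theorem.

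That proof applies a Galerkin method to both equations. It requires solvability of nonlinear fractional differential equations, stability of the projected initial density in a strong norm, and a fractional chain inequality. To pass to the limit, it uses a uniform bound on the fractional derivative, a compact embedding of weighted spaces, and a fractional Aubin--Lions lemma. Three observations allow us to omit all of these steps.
\begin{enumerate}
\item If the kernel $\gb(t)$ is replaced by $\gb(t+\frac1n)$, the fractional derivative becomes a bounded operator on $L^2$. By Young's inequality it is coercive, uniformly in $n$. For a given velocity, the Fokker--Planck equation is then a Lax--Milgram problem in space-time.
\item If the transport velocity is delayed by $\frac1n$, the approximate system is solved in finitely many linear steps.
\item In the weak formulation of \cite{FSW}, no derivative falls on the velocity in the transport terms. Hence compactness of the velocity is all that the limit requires.
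\end{enumerate}
The only identity from fractional calculus that remains is $\gb*\ga=1$.

Several ingredients are borrowed. From \cite{FSW} we keep the subtraction of the singular part $\ga\hpsi^0$ of the solution, the integration by parts in the drag term, and the use of Gronwall's lemma with the weight $\ga^2$. The corotational cancellation is standard \cite{BSS,BS}. Approximation by regular kernels, often through the Yosida approximation, is an established device for Volterra equations \cite{Gri,VZ,Zac}. Coercivity of fractional derivatives and its use in space-time formulations are also well known \cite{KRY,LX,LRS}. The delayed velocity is modelled on the retarded mollification of Caffarelli, Kohn and Nirenberg \cite{CKN}. Our contribution is to combine these devices into a short proof for the coupled system.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:prelim} lists the classical tools and introduces the shifted kernel. Section~\ref{sec:weighted} sets up the weighted spaces and estimates the transport terms. The theorem is stated and proved in Section~\ref{sec:exist}.

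\section{The time-fractional FENE-type system}\label{sec:model}

Let $\Omega\subset\R^d$ be the flow domain, and let the open ball $D=B_R(0)\subset\R^d$ be the set of elongation vectors $q$. The spring potential $U\in C^1([0,R^2/2))$ is nonnegative, and the spring force is $F(q)=U'(\frac12|q|^2)q$. We write
\[
g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad (k*f)(t)=\int_0^tk(t-s)f(s)\dd s,\qquad \pt^\alpha f=\pt(\gb*f).
\]
The polymer density is $\psi=\gb*\phi$, where $\phi$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
\pt u+(u\cdot\nx)u-\nu\Delta_xu+\nx p&=\kappa\dv_x\cC(\gb*\phi),\qquad \dv_xu=0,\\
\pt^\alpha\phi+u\cdot\nx\phi+\dv_q(\omega(u)q\phi)&=\varepsilon\Delta_x\phi+\tfrac1{2\lambda}\dv_q(\nq\phi+F\phi).
\end{aligned}
\end{equation}
Here $(\nx u)_{ij}=\partial_{x_j}u_i$ and
\[
\omega(u)=\tfrac12\big(\nx u-(\nx u)^{\mathrm T}\big),\qquad \cC(\psi)=\int_DF(q)q^{\mathrm T}\psi\dd q .
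\]
The isotropic part of the Kramers stress has been absorbed into $p$. The constant $\kappa$ is written $k_B\mu_T$ in the weak formulation of \cite{FSW}. We impose $u=0$ on $\partial\Omega$, no-flux conditions for $\phi$ on $\partial(\Omega\times D)$, and the initial conditions $u(0)=u^0$ and $(\gb*\phi)(0)=\psi^0$. The derivation of the model can be found in \cite{FSW}.

\section{Mathematical preliminaries}\label{sec:prelim}

For a Banach space $B$ we abbreviate $L^r(0,T;B)$ by $L^rB$ and $L^r(0,t;B)$ by $L^r_tB$. Norms and inner products without a subscript are those of $L^2(\Omega)$.

\subsection{Classical tools}

Let $\Omega$ be a bounded Lipschitz domain and $d\in\{2,3\}$. We set
\begin{gather*}
\cS=\{v\in C_c^\infty(\Omega)^d:\dv v=0\},\qquad \cV_0=\{v\in H^1_0(\Omega)^d:\dv v=0\},\\
\cH_0=\{v\in L^2(\Omega)^d:\dv v=0,\ v\cdot n_{\partial\Omega}=0\}.
\end{gather*}
The space $\cS$ is dense in $\cH_0$ and in $\cV_0$ \cite[Chapter I]{Tem}. The embedding $H^1(\Omega)\subset L^4(\Omega)$ is compact, and Ladyzhenskaya's inequality $\|v\|_{L^4}\le C\|v\|^{1-d/4}\|\nx v\|^{d/4}$ on $\cV_0$ gives
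\begin{equation}\label{eq:lady}
L^\infty\cH_0\cap L^2\cV_0\subset L^{8/d}(0,T;L^4(\Omega)^d).
\end{equation}
We also use Young's inequality $\|k*f\|_{L^2_tB}\le\|k\|_{L^1(0,t)}\|f\|_{L^2_tB}$ and the Aubin--Lions lemma in the following form \cite[Corollary 4]{Sim}. Let $B_0\subset B\subset B_1$ be continuously embedded Banach spaces, the first embedding being compact. If a sequence is bounded in $L^2B_0$ and its time derivatives are bounded in $L^1B_1$, then it is relatively compact in $L^2B$.

\subsection{The shifted kernel}

For $\alpha\in(0,1)$ and $n\ge1$, let
\[
k_n(t)=\gb(t+\tfrac1n).
\]
This kernel is smooth, positive and decreasing on $[0,T]$. Moreover $k_n\uparrow\gb$ as $n\to\infty$, so $k_n\to\gb$ in $L^1(0,T)$. If $H$ is a Hilbert space and $f\in L^2_tH$, then $k_n*f$ belongs to $H^1(0,t;H)$, vanishes at time zero, and has the derivative
\begin{equation}\label{eq:dn}
\dn f:=\pt(k_n*f)=k_n(0)f+k_n'*f .
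\end{equation}

\begin{lemma}\label{lem:kernel}
For each $t\in(0,T]$, the operator $\dn$ is bounded on $L^2_tH$, and
\[
(\dn f,f)_{L^2_tH}\ge\gb(T+1)\,\|f\|^2_{L^2_tH}.
\]
\end{lemma}

\begin{proof}
Since $k_n$ decreases, $\|k_n'\|_{L^1(0,t)}=k_n(0)-k_n(t)$. By \eqref{eq:dn} and Young's inequality, $\dn$ is therefore bounded and $(\dn f,f)_{L^2_tH}\ge k_n(t)\|f\|_{L^2_tH}^2$. Finally, $k_n(t)\ge\gb(T+1)$.
\end{proof}

\section{The model in weighted form}\label{sec:weighted}

\subsection{Maxwellian-weighted spaces}

The Maxwellian $M$ is the multiple of $e^{-U(|q|^2/2)}$ that has integral one over $D$. It is radial, positive and of class $C^1$ in $D$. Let $Y=L^2_M(\Omega\times D)$, with inner product $(\varphi,\zeta)_Y=\int_{\Omega\times D}M\varphi\zeta$, and let
\[
X=H^1_M(\Omega\times D)=\{\zeta\in Y:\nx\zeta,\nq\zeta\in Y\},\qquad
Z=H^1_M(D;H^1(\Omega))=\{\zeta\in X:\nx\nq\zeta\in Y\}.
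\]
Derivatives are taken in the sense of distributions. With their natural norms these are the usual complete weighted spaces, denoted by $\widehat{\mathcal Y}$, $\widehat{\mathcal X}$, $\widehat{\mathcal Z}$ in \cite{FSW}. They are separable Hilbert spaces. Since $Z$ is dense in $Y$, the inner product of $Y$ embeds $Y$ into $Z'$. We also write
\[
[\zeta]^2=\int_DM\Big(\|\zeta(\cdot,q)\|^2_{W^{1,\infty}(\Omega)}+\|\nq\zeta(\cdot,q)\|^2_{W^{1,\infty}(\Omega)}\Big)\dd q .
\]

\subsection{The diffusion and transport forms}

We rescale the unknowns by $\hphi=\phi/M$, $\hpsi=\psi/M$ and $\hpsi^0=\psi^0/M$. Since $\nq\phi+F\phi=M\nq\hphi$, the diffusion terms in \eqref{eq:system} give the form
\[
a(\varphi,\zeta)=\varepsilon(\nx\varphi,\nx\zeta)_Y+\tfrac1{2\lambda}(\nq\varphi,\nq\zeta)_Y .
\]
As in \cite{FSW}, the transport terms are represented, for $v\in L^4(\Omega)^d$, $\varphi\in X$ and $\zeta\in Z$, by
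\begin{equation}\label{eq:b}
b(v;\varphi,\zeta)=-(v\varphi,\nx\zeta)_Y+\tfrac12\big(\nx(\varphi\nq\zeta)q,v\big)_Y-\tfrac12\big(v\cdot q,\dv_x(\varphi\nq\zeta)\big)_Y .
\end{equation}
If $v\in\cS$, integration by parts in $x$ in the last two terms gives
\begin{equation}\label{eq:b2}
b(v;\varphi,\zeta)=-(v\varphi,\nx\zeta)_Y-(\omega(v)q\varphi,\nq\zeta)_Y .
\end{equation}
For $v\in\cS$ we use \eqref{eq:b2} to extend $b(v;\cdot,\cdot)$ to $X\times X$, where it is bounded with norm at most $C\|v\|_{W^{1,\infty}}$.

\begin{lemma}\label{lem:b}
For $v\in L^4(\Omega)^d$, $\varphi\in X$ and $\zeta\in Z$,
\begin{align}
|b(v;\varphi,\zeta)|&\le C\|v\|_{L^4}\|\varphi\|_X\|\zeta\|_Z,\label{eq:b4}\\
|b(v;\varphi,\zeta)|&\le C\|v\|\,\|\varphi\|_X\,[\zeta]\qquad\text{if }[\zeta]<\infty.\label{eq:binf}
\end{align}
For $v\in\cS$, the form $b(v;\cdot,\cdot)$ is skew-symmetric on $X\times X$.
\end{lemma}

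\begin{proof}
Since $D$ is bounded, the integrand in \eqref{eq:b} is at most
\[
CM|v|\big(|\varphi||\nx\zeta|+|\varphi||\nx\nq\zeta|+|\nx\varphi||\nq\zeta|\big).
\]
Fix $q$. For \eqref{eq:b4}, apply H\"older's inequality in $x$, placing $v$ in $L^4$, the factor that carries $\nx$ in $L^2$, and the remaining factor in $L^4\supset H^1$. For \eqref{eq:binf}, place the factors containing $\zeta$ in $L^\infty$ and the other two in $L^2$. In both cases, conclude by the Cauchy--Schwarz inequality for the measure $M\dd q$.

For $v\in\cS$, consider the bounded field $\beta(x,q)=(v(x),\omega(v)(x)q)$. We have $\dv v=0$, $\operatorname{tr}\omega(v)=0$ and $q\cdot\omega(v)q=0$, and $M$ is radial. Hence $\dv_{x,q}(M\beta)=0$, and $\beta$ is tangent to the boundary of $\Omega\times B_r(0)$ for each $r<R$. If $\varphi,\zeta\in X$, then $\varphi\zeta\in W^{1,1}(\Omega\times B_r(0))$. By \eqref{eq:b2} and the divergence theorem,
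\[
b(v;\varphi,\zeta)+b(v;\zeta,\varphi)=-\lim_{r\uparrow R}\int_{\Omega\times B_r(0)}M\beta\cdot\nabla_{x,q}(\varphi\zeta)=0 .\qedhere
\]
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

The following definition, assumption and theorem are those of \cite[Section 5]{FSW}. We put $\sigma=8/(4+d)$, whose conjugate exponent is $\sigma'=8/(4-d)$.

\begin{definition}\label{def:weak}
A pair $(u,\hphi)$ is a weak solution of \eqref{eq:system} if
\[
u\in L^\infty\cH_0\cap L^2\cV_0\cap W^{1,\sigma}(0,T;\cV_0'),\qquad \hphi\in L^2X,\qquad \pt^\alpha\hphi\in L^\sigma Z',
\]
if $u(0)=u^0$ and $(\gb*\hphi)(0)=\hpsi^0$, and if
\begin{align}
\int_0^T\Big(\langle\pt u,w\rangle+((u\cdot\nx)u,w)+\nu(\nx u,\nx w)+\kappa\big(\cC(M\gb*\hphi),\nx w\big)\Big)\dd t&=0,\label{eq:NS}\\
\int_0^T\Big(\langle\pt^\alpha\hphi,\zeta\rangle+a(\hphi,\zeta)+b(u;\hphi,\zeta)\Big)\dd t&=0\label{eq:FP}
\end{align}
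for all $w\in L^{\sigma'}\cV_0$ and all $\zeta\in L^{\sigma'}Z$.
\end{definition}

\begin{assumption}\label{ass}
The data satisfy the following conditions:
\begin{itemize}
\item $d\in\{2,3\}$, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $D=B_R(0)$, and $T<\infty$;
\item $u^0\in\cH_0$ and $\hpsi^0\in H^1_M(D;H^{1+d/2+\delta}(\Omega))$ for some $\delta>0$;
\item $\|\cC(M\zeta)\|\le C\|\zeta\|_Y$ for all $\zeta\in Y$;
\item $\alpha\in(\frac12,1)$ and $\kappa,\nu,\lambda,\varepsilon>0$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the system \eqref{eq:system} has a weak solution in the sense of Definition~\ref{def:weak}.
\end{theorem}

The hypothesis on $\hpsi^0$ is used only through its consequences $\hpsi^0\in Z$ and $[\hpsi^0]<\infty$, which follow from the Sobolev embedding. The hypothesis $\alpha>\frac12$ is used only through $\ga\in L^2(0,T)$. From now on, $C$ denotes constants that depend on the data but not on $n$ or $t$.

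\subsection{A linear approximation}

We look for a solution of the form $\hphi=\ga\hpsi^0+f$. Since $\gb*\ga=1$, this means that $\hpsi=\hpsi^0+\gb*f$ and $\pt^\alpha\hphi=\pt^\alpha f$.

Choose $w_1,w_2,\ldots\in\cS$, orthonormal in $\cH_0$, whose span is dense in $\cV_0$. Let $\cH_n$ be the span of $w_1,\dots,w_n$, and let $\Pi_n$ be the $L^2$-orthogonal projection onto $\cH_n$. The unknowns of the approximate problem are $u_n\in H^1(0,T;\cH_n)$ and $f_n\in L^2X$. In terms of them we define
\[
\hphi_n=\ga\hpsi^0+f_n,\qquad \hpsi_n=\hpsi^0+k_n*f_n,\qquad
v_n(t)=\begin{cases}u_n(t-\frac1n),&t>\frac1n,\\ 0,&t\le\frac1n.\end{cases}
\]
We require that $u_n(0)=\Pi_nu^0$ and that, for almost every $t$,
\begin{align}
(\pt u_n,w)+((v_n\cdot\nx)u_n,w)+\nu(\nx u_n,\nx w)+\kappa(\cC(M\hpsi_n),\nx w)&=0\quad\forall\, w\in\cH_n,\label{eq:NSn}\\
(\dn f_n,\zeta)_Y+a(\hphi_n,\zeta)+b(v_n;\hphi_n,\zeta)&=0\quad\forall\,\zeta\in X.\label{eq:FPn}
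\end{align}
Note that $\pt\hpsi_n=\dn f_n$ and $\hpsi_n(0)=\hpsi^0$.

\begin{lemma}\label{lem:LM}
Let $t\in(0,T]$, and let $v_n\in L^\infty_t\cH_n$ be arbitrary. Then \eqref{eq:FPn} has a unique solution $f_n\in L^2_tX$ on $(0,t)$, and
\begin{equation}\label{eq:fest}
\|f_n\|^2_{L^2_tX}\le C\int_0^t\ga(s)^2\big(1+\|v_n(s)\|^2\big)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
For $f,\zeta\in L^2_tX$, set
\begin{align*}
A_t(f,\zeta)&=\int_0^t\Big((\dn f,\zeta)_Y+a(f,\zeta)+b(v_n;f,\zeta)\Big)\dd s,\\
\ell_t(\zeta)&=\int_0^t\ga\Big(b(v_n;\zeta,\hpsi^0)-a(\hpsi^0,\zeta)\Big)\dd s .
\end{align*}
Since $b(v_n;\cdot,\cdot)$ is skew-symmetric and $X$ is separable, \eqref{eq:FPn} holds on $(0,t)$ if and only if $A_t(f_n,\cdot)=\ell_t$. The form $A_t$ is bounded, because $\dn$ is bounded and all norms on $\cH_n$ are equivalent. By Lemma~\ref{lem:kernel} and skew-symmetry,
\begin{equation}\label{eq:coer}
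A_t(f,f)\ge c\|f\|^2_{L^2_tX},\qquad c=\min\{\gb(T+1),\varepsilon,\tfrac1{2\lambda}\}.
\end{equation}
By \eqref{eq:binf}, we have $|\ell_t(\zeta)|\le C\int_0^t\ga(1+\|v_n\|)\|\zeta\|_X\dd s$. Hence $\|\ell_t\|^2$ is bounded by the right-hand side of \eqref{eq:fest}, which is finite. The Lax--Milgram lemma gives a unique solution, and $\|f_n\|_{L^2_tX}\le\|\ell_t\|/c$.
\end{proof}

\begin{lemma}\label{lem:steps}
For each $n$, the problem \eqref{eq:NSn}, \eqref{eq:FPn} has a solution on $(0,T)$.
\end{lemma}

\begin{proof}
Suppose that a solution is known on $(0,t_0)$; for $t_0=0$ this is no assumption. Then $v_n$ is known and bounded up to time $t_1=\min\{t_0+\frac1n,T\}$, and Lemma~\ref{lem:LM} determines $f_n$ on $(0,t_1)$. Now \eqref{eq:NSn} is a linear system of ordinary differential equations with bounded coefficients and continuous forcing, so it determines $u_n$ on $(0,t_1)$. Both equations involve only the present and the past. By uniqueness, the new functions therefore extend the old ones. Finitely many such steps reach $T$.
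\end{proof}

\subsection{Energy estimate}

\begin{lemma}\label{lem:energy}
We have $\|u_n\|_{L^\infty\cH_0}+\|u_n\|_{L^2\cV_0}+\|f_n\|_{L^2X}+\|\hpsi_n\|_{L^2Y}\le C$.
\end{lemma}

\begin{proof}
Let $E(t)=\max_{s\le t}\|u_n(s)\|^2$, so that $\|v_n(t)\|^2\le E(t)$. Young's inequality, the bound $k_n\le\gb$ and \eqref{eq:fest} give
\begin{equation}\label{eq:e1}
\|\hpsi_n\|^2_{L^2_tY}+\|f_n\|^2_{L^2_tX}\le C+C\int_0^t\ga^2E\dd s .
\end{equation}
Take $w=u_n$ in \eqref{eq:NSn}. The convective term vanishes, and the stress term is at most $\frac\nu2\|\nx u_n\|^2+C\|\hpsi_n\|_Y^2$ in modulus. Thus
\begin{equation}\label{eq:e2}
\|u_n(t)\|^2+\nu\int_0^t\|\nx u_n\|^2\dd s\le\|u^0\|^2+C\|\hpsi_n\|^2_{L^2_tY}.
\end{equation}
Together these give $E(t)\le C+C\int_0^t\ga^2E\dd s$. Since $\ga^2$ is integrable, Gronwall's lemma bounds $E(T)$. The other bounds now follow from \eqref{eq:e1} and \eqref{eq:e2}.
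\end{proof}

\subsection{Convergence of subsequences}

\begin{lemma}\label{lem:conv}
There are $u\in L^\infty\cH_0\cap L^2\cV_0$ and $\hphi\in L^2X$ such that, along a subsequence,
\[
u_n\rightharpoonup u\ \text{ in }L^2\cV_0,\qquad v_n\to u\ \text{ in }L^2L^4,\qquad
\hphi_n\rightharpoonup\hphi\ \text{ in }L^2X,\qquad \hpsi_n\rightharpoonup\hpsi:=\gb*\hphi\ \text{ in }L^2Y .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy}, we may assume that $u_n\rightharpoonup u$ weakly in $L^2\cV_0$ and weakly-$*$ in $L^\infty\cH_0$, and that $f_n\rightharpoonup f$ in $L^2X$. Set $\hphi=\ga\hpsi^0+f$. Since $k_n\to\gb$ in $L^1(0,T)$, Young's inequality shows that $(k_n-\gb)*f_n\to0$ in $L^2Y$. Hence $\hpsi_n\rightharpoonup\hpsi^0+\gb*f=\gb*\hphi$.

Let $B_1$ be the completion of $\cH_0$ in the weaker norm
\[
\|z\|_{B_1}^2=\sum_{j\ge1}2^{-j}\,\frac{(z,w_j)^2}{\|w_j\|^2_{W^{1,\infty}}}.
\]
For $j>n$ we have $(\pt u_n,w_j)=0$. For $j\le n$, equation \eqref{eq:NSn} and the bound $\|v_n\|\le C$ give
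\[
|(\pt u_n,w_j)|\le C\big(\|\nx u_n\|+\|\hpsi_n\|_Y\big)\|w_j\|_{W^{1,\infty}}.
\]
So $\pt u_n$ is bounded in $L^2B_1$. The Aubin--Lions lemma with $B_0=\cV_0$ and $B=\cH_0\cap L^4(\Omega)^d$ yields $u_n\to u$ in $L^2L^4$. Extending $u$ by zero to negative times and using the continuity of translations, we obtain
\[
\|v_n-u\|_{L^2L^4}\le\|u_n-u\|_{L^2L^4}+\|u(\cdot-\tfrac1n)-u\|_{L^2L^4}\to0 .\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$, $\hphi$ and $\hpsi$ be given by Lemma~\ref{lem:conv}. Define $N(t)\in\cV_0'$ and $G(t)\in Z'$ by
\begin{align*}
\langle N,w\rangle&=((u\cdot\nx)u,w)+\nu(\nx u,\nx w)+\kappa(\cC(M\hpsi),\nx w),\\
\langle G,\zeta\rangle&=a(\hphi,\zeta)+b(u;\hphi,\zeta).
\end{align*}
H\"older's inequality and \eqref{eq:b4} give
\[
\|N\|_{\cV_0'}+\|G\|_{Z'}\le C\big(1+\|u\|_{L^4}\big)\big(\|\nx u\|+\|\hphi\|_X+\|\hpsi\|_Y\big).
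\]
The first factor is in $L^{8/d}(0,T)$ by \eqref{eq:lady}, and the second is in $L^2(0,T)$. Since $\frac d8+\frac12=\frac1\sigma$, we find that $N\in L^\sigma\cV_0'$ and $G\in L^\sigma Z'$.

Fix $m\geq1$, $w\in\cH_m$, $\zeta\in Z$, and $\eta\in C^1([0,T])$ with $\eta(T)=0$. For $n\ge m$, multiply \eqref{eq:NSn} and \eqref{eq:FPn} by $\eta$, integrate over $(0,T)$, and move the time derivatives onto $\eta$, recalling that $\dn f_n=\pt\hpsi_n$. The linear terms converge by Lemma~\ref{lem:conv}. For the transport term, write
\[
b(v_n;\hphi_n,\zeta)-b(u;\hphi,\zeta)=b(v_n-u;\hphi_n,\zeta)+b(u;\hphi_n-\hphi,\zeta)
\]
and integrate against $\eta$. By \eqref{eq:b4}, the first integral is at most $C\|v_n-u\|_{L^2L^4}\|\zeta\|_Z\|\eta\|_{L^\infty}$ in modulus. The second is a fixed bounded linear functional on $L^2X$ evaluated at $\hphi_n-\hphi$. Both therefore tend to zero. The same argument applies to $((v_n\cdot\nx)u_n,w)$, because $|((v\cdot\nx)z,w)|\le\|v\|_{L^4}\|\nx z\|\|w\|_{L^4}$. We arrive at
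\begin{align*}
\int_0^T\langle N,w\rangle\,\eta\dd t&=(u^0,w)\,\eta(0)+\int_0^T(u,w)\,\eta'\dd t,\\
\int_0^T\langle G,\zeta\rangle\,\eta\dd t&=(\hpsi^0,\zeta)_Y\,\eta(0)+\int_0^T(\hpsi,\zeta)_Y\,\eta'\dd t .
\end{align*}
By density, the first identity holds for every $w\in\cV_0$.

Choosing $\eta$ with compact support in $(0,T)$ shows that
\[
\pt u=-N\in L^\sigma\cV_0',\qquad \pt^\alpha\hphi=\pt\hpsi=-G\in L^\sigma Z'.
\]
These equalities are \eqref{eq:NS} and \eqref{eq:FP}, and they give the required regularity. In particular, $u$ and $\hpsi$ are absolutely continuous with values in $\cV_0'$ and $Z'$, respectively. Choosing $\eta(0)=1$ and integrating by parts now gives $u(0)=u^0$ and $(\gb*\hphi)(0)=\hpsi(0)=\hpsi^0$.
\end{proof}

\subsection{Further properties of the solution}

The theorem is now proved. We add that the construction recovers the energy bound of \cite{FSW}. It also yields nonnegativity, which is not established there.

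\begin{corollary}
The solution constructed above satisfies, for almost every $t\in(0,T)$,
\[
\big(\gb*\|\hphi-\ga\hpsi^0\|_Y^2\big)(t)+\|\hphi\|_{L^2_tX}^2+\|u(t)\|^2+\int_0^t\|\nx u\|^2\dd s\le C
\]
and $(\hpsi(t),1)_Y=(\hpsi^0,1)_Y$. If $\hpsi^0\ge0$, then $\hphi\ge0$ and $\hpsi\ge0$.
\end{corollary}

\begin{proof}
In the energy bound, only the first term is not covered by Lemma~\ref{lem:energy}. Using $k_n'\le0$ and $2(f_n(s),f_n(t))_Y\le\|f_n(s)\|_Y^2+\|f_n(t)\|_Y^2$ in \eqref{eq:dn}, we obtain $2(\dn f_n,f_n)_Y\ge\pt(k_n*\|f_n\|_Y^2)$; cf.\ \cite{VZ}. For $m\le n$ it follows that
\[
(k_m*\|f_n\|_Y^2)(t)\le(k_n*\|f_n\|_Y^2)(t)\le2A_t(f_n,f_n)=2\ell_t(f_n)\le C .
\]
Let $n\to\infty$, using weak lower semicontinuity, and then let $m\to\infty$, using monotone convergence. Conservation of mass follows from $\langle G,1\rangle=0$.

Now suppose that $\hpsi^0\ge0$. The function
\[
(k_n*\ga)(t)=\int_0^1\gb\big(1-s+\tfrac1{nt}\big)\,\ga(s)\dd s
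\]
increases with $t$, so $\dn\ga\ge0$. By \eqref{eq:FPn},
\[
A_T(\hphi_n,\zeta)=\int_0^T(\dn\ga)\,(\hpsi^0,\zeta)_Y\dd t\ge0\qquad\text{whenever }0\le\zeta\in L^2X .
\]
Write $\hphi_n=\varphi^+-\varphi^-$ with $\varphi^\pm=\max\{\pm\hphi_n,0\}\in L^2X$. The local terms in $A_T(\varphi^+,\varphi^-)$ vanish, so $A_T(\varphi^+,\varphi^-)=(k_n'*\varphi^+,\varphi^-)_{L^2Y}\le0$. By \eqref{eq:coer},
\[
0\le A_T(\hphi_n,\varphi^-)\le-A_T(\varphi^-,\varphi^-)\le-c\|\varphi^-\|^2_{L^2X}.
\]
Thus $\hphi_n\ge0$. This property is preserved by weak limits and by convolution with $\gb$.
\end{proof}

\section*{Conclusions and outlook}

We have reduced the existence theorem of \cite{FSW} to a linear coercive problem for the density and the classical compactness argument for the velocity. The fractional derivative enters the estimates through Lemma~\ref{lem:kernel}, whose proof uses only that the kernel is positive and decreasing. Corotational drag is essential to the argument, since it provides the skew-symmetry in Lemma~\ref{lem:b}. The Riemann--Liouville model with general drag therefore requires a different estimate; see \cite{FSW2} for its Caputo-type counterpart.

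\end{document}
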